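\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\MaxCut}{\textsc{MaxCut}}
\newcommand{\mc}{\mathsf{mc}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\title{A short proof that maximum cut is NP-complete\\ on interval graphs of interval count four, and of count two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Figueiredo, de Melo, Oliveira and Silva proved that \MaxCut{} is NP-complete on interval graphs of interval count four, and Barsukov and Roy lowered the count to two. We give one short reduction that proves both results, and the same statement for every fixed interval count $c\ge 2$. It starts from an arbitrary graph and has a single gadget, a clique with two halves, which is analysed by completing a square.
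\end{abstract}

\section{Introduction}\label{s:intro}

The \MaxCut{} problem asks whether the vertices of a graph can be split into two parts with at least $k$ edges between them. It is NP-complete on simple unweighted graphs~\cite{GJS76}. Its complexity on interval graphs was listed as open by Johnson in 1985~\cite{J85}, and stayed so until Adhikary, Bose, Mukherjee and Roy proved NP-completeness~\cite{ABMR}.

Their reduction uses an unbounded number of interval lengths. The least number of lengths needed to represent an interval graph is its \emph{interval count}. De Figueiredo, de Melo, Oliveira and Silva~\cite{FMOS} showed that the problem is NP-complete for interval count four. Barsukov and Roy~\cite{BR} reached interval count two, with a more elaborate construction. Approximation schemes for all interval graphs were found recently~\cite{AA,DL}, while the complexity of the exact problem for interval count one is still open (see~\cite{AA}).

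In this paper, we give a much shorter proof of the theorems of~\cite{FMOS} and~\cite{BR}. The only result it assumes is the NP-completeness of \MaxCut{} on simple graphs. From~\cite{ABMR} we take the idea of a few long \emph{link} intervals passing over large balanced gadgets, and from~\cite{FMOS} the idea of representing each vertex by a chain of links of equal length. Two things are new. First, consecutive links are joined by a plain clique, and we only estimate its contribution, so we never have to determine how a maximum cut splits it. Second, an edge is tested without bringing the chains of its endpoints together. We replace one link in each of the two chains by many copies, so that these two chains outweigh all the others at the place of the test.

After fixing notation, we give the proof in Section~\ref{s:redu}. Section~\ref{s:orig} compares it with the earlier ones.

\subsection{Preliminaries}

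Graphs are finite and simple. An \emph{interval model} is a finite multiset of closed real intervals. It represents the graph whose vertices are these intervals, two of them being adjacent when they intersect. We write $\mc(G)$ for the largest number of edges in a cut of $G$, so \MaxCut{} asks whether $\mc(G)\ge k$ for a given positive integer $k$.

As is standard, we describe a cut of a graph $H$ by a \emph{signing} $s\colon V(H)\to\{-1,1\}$. We put $s(X)=\sum_{v\in X}s(v)$ for $X\subseteq V(H)$, and let $\cut(s)$ be the number of edges whose ends have opposite signs. The \emph{gain} of an edge $uv$ is $-s(u)s(v)$, and the gain of a set of edges is the sum of their gains. The gain of the signing $s$ is the gain of $E(H)$, that is,
\begin{equation}\label{eq:gain}
-\sum_{uv\in E(H)}s(u)s(v)=2\,\cut(s)-|E(H)|.
\end{equation}
Thus maximizing the cut is the same as maximizing the gain.

\section{The reduction}\label{s:redu}

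We prove the following statement. The case $c=4$ is the main theorem of~\cite{FMOS}, and the case $c=2$ is that of~\cite{BR}.

\begin{theorem}\label{thm:main}
For every fixed $c\ge 2$, \MaxCut{} is NP-complete on interval graphs of interval count exactly $c$.
\end{theorem}

Membership in NP is clear. For hardness, we first build an interval model with two lengths. We then add a fixed component that makes the interval count equal to $c$.

\subsection{Join gadget}

A \emph{join gadget} in a graph is a clique $\cA\cup\cB$ on $2K$ vertices, with $|\cA|=|\cB|=K$, in which all vertices of $\cA$ have the same neighbours outside the clique, and so do all vertices of $\cB$. Up to an error independent of $K$, the gadget rewards the difference between what its two halves see.

\begin{lemma}\label{lem:join}
Fix the signs of all vertices outside a join gadget $\cA\cup\cB$. Let $\alpha$ and $\beta$ be the sums of the signs of the outside neighbours of $\cA$ and of $\cB$, respectively. Over all signings of the gadget, the largest gain of the edges with at least one end in it is
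\[
K+K|\alpha-\beta|+\varepsilon,\qquad\text{where } 0\le\varepsilon\le\beta^2/2 .
\]
\end{lemma}

\begin{proof}
Let $a=s(\cA)$ and $d=s(\cA\cup\cB)$. Expanding $d^2$ shows that the edges inside the clique have gain $K-d^2/2$. The edges leaving it have gain $-a\alpha-(d-a)\beta$. The total is
\[
K+a(\beta-\alpha)+\frac{\beta^2-(d+\beta)^2}{2}.
\]
Since $|a|\le K$, this is at most $K+K|\alpha-\beta|+\beta^2/2$. Giving one sign to all of $\cA$ and the other to all of $\cB$ makes $d=0$ and $a=\pm K$, and one of these two choices attains $K+K|\alpha-\beta|$.
\end{proof}

\subsection{Reduction graph}

Let $(G,k)$ be an instance of \MaxCut, with vertices $1,\dots,n$ and edges $e_1,\dots,e_m$, where $m\ge1$. Put $T=2mn$ and arrange the indices $1,\dots,T$ in $2m$ rows: for $0\le r<2m$ and $1\le v\le n$, the index $rn+v$ lies in \emph{row} $r$ and represents the vertex $v$. For $n\le t\le T$, the \emph{window} of $t$ is the set $\{t-n+1,\dots,t\}$.

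For each edge $e_j=uv$ with $u<v$, call the two indices
\[
t'_j=(2j-2)n+v\qquad\text{and}\qquad t_j=(2j-1)n+u
\]
\emph{heavy}. The window of $t_j$ lies within rows $2j-2$ and $2j-1$, and its heavy indices are exactly $t'_j$ and $t_j$. In particular, the windows of $t_1,\dots,t_m$ are pairwise disjoint.

Let $W=mn$. Put $w_t=W$ if $t$ is heavy and $w_t=1$ otherwise, and set
\[
N=\sum_{t=1}^{T}w_t,\qquad P=N^3,\qquad K=N^5,\qquad Q=2P+3 .
\]
The model $\cM$ consists of the following intervals (see Figure~\ref{fig:model}).
\begin{itemize}
\item \emph{Links.} For $1\le t\le T$, a block $\cL_t$ of $w_t$ copies of $[tQ+1,\,(t+n)Q-1]$.
\item \emph{Join gadgets.} For $n<t\le T$, a block $\cA_t$ of $K$ copies of $[tQ-1,\,tQ]$ and a block $\cB_t$ of $K$ copies of $[tQ,\,tQ+1]$.
\item \emph{Probes.} For each edge $e_j$, the $P$ intervals $[t_jQ+2i,\,t_jQ+2i+1]$ with $1\le i\le P$.
\end{itemize}
Let $H$ be the graph represented by $\cM$. The links have length $\lambda=nQ-2$. All other intervals have length $1$, and we call them \emph{short}. There are $N\le 4m^2n$ links and $O(N^6)$ intervals in all, so $H$ can be built in polynomial time.

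\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.33cm,y=0.95cm,font=\small]
\fill[gray!15] (37.6,-3.35) rectangle (43.4,0.3);
% probes
\foreach \y in {38,40,42} {\draw[thick] (\y,0)--(\y+1,0);}
\node[above] at (40.5,0.3) {probes of $e_1$};
% chain of vertex 1
\draw (30,-1)--(35,-1);
\draw[line width=2.2pt] (37,-1)--(62,-1);
\draw (64,-1)--(68,-1);
\node[above] at (31.5,-1) {$\cL_1$};
\node[above] at (50,-1) {$\cL_4$};
\node[above] at (66.5,-1) {$\cL_7$};
% chain of vertex 2
\draw (30,-2)--(44,-2);
\draw (46,-2)--(68,-2);
\node[above] at (31.5,-2) {$\cL_2$};
\node[above] at (58,-2) {$\cL_5$};
% chain of vertex 3
\draw[line width=2.2pt] (30,-3)--(53,-3);
\draw (55,-3)--(68,-3);
\node[above] at (31.5,-3) {$\cL_3$};
\node[above] at (62,-3) {$\cL_6$};
% join gadgets
\foreach \p/\h in {36/-1,45/-2,54/-3,63/-1} {
  \fill[blue!60] (\p-1,\h) rectangle (\p,\h+0.25);
  \fill[red!60] (\p,\h-0.25) rectangle (\p+1,\h);
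}
\node[above] at (35.4,-0.78) {$\cA_4$};
\node[below] at (36.5,-1.22) {$\cB_4$};
\foreach \v in {1,2,3} {\node[left] at (29.5,-\v) {vertex $\v$};}
\end{tikzpicture}
\caption{Part of $\cM$ for $n=3$ and $e_1=\{1,3\}$, drawn with only three probes. The blocks $\cL_3$ and $\cL_4$ are heavy. The probes meet the links of the window $\{2,3,4\}$.}
\label{fig:model}
\end{figure}

We need two facts about the intersections in $\cM$.
\begin{enumerate}
\item[(a)] Two short intervals intersect if and only if they belong to the same set $\cA_t\cup\cB_t$. Indeed, in all other cases their left endpoints differ by at least $2$.
\item[(b)] The links met by an interval of $\cA_t$, an interval of $\cB_t$ and a probe of $e_j$ are those indexed by the windows of $t-1$, $t$ and $t_j$, respectively. Indeed, for an integer $y$, the interval $[y,y+1]$ meets the links of $\cL_i$ if and only if $iQ\le y<(i+n)Q$, that is, $\lfloor y/Q\rfloor-n<i\le\lfloor y/Q\rfloor$.
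\end{enumerate}
In particular, each $\cA_t\cup\cB_t$ is a join gadget of $H$.

\subsection{Proof of Theorem~\ref{thm:main}: Maximum cut of the reduction graph}

Consider a signing $s$ of the links only. Let $g(s)$ be the largest gain of a signing of $H$ that extends $s$. Write $x_t=s(\cL_t)$, let $S_t=x_{t-n+1}+\dots+x_t$ be the sum over the window of $t$, and put
\[
\Phi(s)=\sum_{t=n+1}^{T}|x_t-x_{t-n}|,\qquad \Psi(s)=\sum_{j=1}^{m}|S_{t_j}| .
\]

\begin{lemma}\label{lem:estimate}
For every signing $s$ of the links, $\bigl|\,g(s)-K(T-n)-K\Phi(s)-P\Psi(s)\,\bigr|<P$.
\end{lemma}

\begin{proof}
By (a), once the links are signed, each probe and each join gadget can be optimized separately. By (b), the best gain of the edges at a probe of $e_j$ is $|S_{t_j}|$, so the probes contribute exactly $P\Psi(s)$. For the gadget $\cA_t\cup\cB_t$, apply Lemma~\ref{lem:join} with $\alpha=S_{t-1}$ and $\beta=S_t$. Since $S_t-S_{t-1}=x_t-x_{t-n}$ and $|S_t|\le N$, the gadget contributes $K+K|x_t-x_{t-n}|$ with an error of at most $N^2/2$. The remaining edges join two links, and there are fewer than $N^2/2$ of them. As $T-n+1\le N$, the total error is at most $N^3/2<P$.
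\end{proof}

The term $K\Phi$ will force the signs to alternate along the chain of each vertex, and the term $P\Psi$ will then count the edges of a cut of $G$. Define
\[
\Phi^*=\sum_{t=n+1}^{T}(w_t+w_{t-n}),\qquad \gamma=K(T-n)+K\Phi^*,\qquad \theta=\gamma+(2k-1)PW .
\]

\begin{lemma}\label{lem:equivalence}
We have $\mc(G)\ge k$ if and only if $H$ has a signing of gain at least $\theta$.
\end{lemma}

\begin{proof}
For a signing $\sigma$ of $G$, let $s_\sigma$ give the sign $(-1)^r\sigma(v)$ to all links of $\cL_{rn+v}$. For any signing $s$ of the links, $|x_t-x_{t-n}|\le w_t+w_{t-n}$, with equality exactly when one of the blocks $\cL_t,\cL_{t-n}$ is entirely positive and the other is entirely negative. Hence $\Phi(s)=\Phi^*$ if $s=s_\sigma$ for some $\sigma$, and $\Phi(s)\le\Phi^*-1$ otherwise.

Suppose first that $s$ is not of the form $s_\sigma$. The windows of $t_1,\dots,t_m$ are disjoint, so $\Psi(s)\le N$. Since $K=N^2P\ge(N+1)P$, Lemma~\ref{lem:estimate} gives
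\[
g(s)<\gamma-K+PN+P\le\gamma<\theta .
\]

Now let $s=s_\sigma$, and consider an edge $e_j=uv$ with $u<v$. The two heavy terms of $S_{t_j}$ add up to $W(\sigma(v)-\sigma(u))$, and each of the other $n-2$ terms is $\pm1$. So, up to an error of at most $n-2$, the value $|S_{t_j}|$ is $2W$ if $\sigma$ cuts $e_j$, and $0$ if it does not. Summing over the edges,
\[
\bigl|\Psi(s_\sigma)-2W\cut(\sigma)\bigr|\le m(n-2)\le W-1,
\]
and Lemma~\ref{lem:estimate} yields
\[
\bigl|\,g(s_\sigma)-\gamma-2PW\cut(\sigma)\,\bigr|<PW .
\]
Therefore $g(s_\sigma)>\theta$ if $\cut(\sigma)\ge k$, and $g(s_\sigma)<\theta$ if $\cut(\sigma)\le k-1$.
\end{proof}

By~\eqref{eq:gain} and Lemma~\ref{lem:equivalence}, $\mc(G)\ge k$ if and only if $\mc(H)\ge k'$, where $k'=\lceil(\theta+|E(H)|)/2\rceil$ is computable in polynomial time. So \MaxCut{} is NP-hard on interval graphs of interval count at most two.

\subsection{Proof of Theorem~\ref{thm:main}: Fixing the interval count}

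To make the count exactly $c$, we use a standard nesting construction; a similar family of graphs gives the lower bound in~\cite{FMOS}. Let $F_1$ be a single vertex. For $c\ge2$, let $F_c$ consist of three disjoint copies of $F_{c-1}$ and one more vertex adjacent to all their vertices.

\begin{lemma}\label{lem:count}
For every $c\ge2$, the disjoint union of $H$ and $F_c$ has interval count exactly $c$.
\end{lemma}

\begin{proof}
We show by induction that every model of $F_c$ has at least $c$ lengths. This is trivial for $F_1$. In a model of $F_c$, the three copies of the connected graph $F_{c-1}$ occupy three disjoint segments of the line. The interval of the extra vertex meets the two outer segments. It is therefore longer than every interval of the middle copy, and these already have at least $c-1$ lengths.

Conversely, since $\lambda\ge5$, the intervals $[0,1]$, $[2,3]$, $[4,5]$ and $[0,\lambda]$ form a model of $F_2$. A model of $F_c$ arises from three translates of a model of $F_{c-1}$, placed far apart, and one interval covering them all. So $F_c$ has a model with $c$ lengths, two of which are $1$ and $\lambda$. Placing it to the right of $\cM$ gives a model of the union with $c$ lengths.
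\end{proof}

The disjoint union has maximum cut $\mc(H)+\mc(F_c)$, and $\mc(F_c)$ is a constant because $c$ is fixed. Hence mapping $(G,k)$ to this union, with threshold $k'+\mc(F_c)$, is a polynomial-time reduction. This proves Theorem~\ref{thm:main}.\qed

\section{The earlier constructions}\label{s:orig}

The reductions of~\cite{ABMR,FMOS,BR} start from cubic graphs and determine how a maximum cut splits each gadget. In~\cite{FMOS}, this takes parity conditions and exchange arguments for the vertex gadgets, for the edge gadgets and for the chains, followed by a count of seven kinds of cut edges. Here Lemma~\ref{lem:join} bounds the gain of a gadget under every signing, and all lower-order terms go into the single error term of Lemma~\ref{lem:estimate}. The price is a reduction graph of larger polynomial size.

The other saving concerns the edges of $G$. Chains of links of one length keep their cyclic order, so a gadget that must receive the ends of two given chains is obstructed by the chains between them. In~\cite{FMOS}, intervals of a further length pass over these chains. In~\cite{BR}, which builds its vertex, edge and join gadgets from blocks of equal unit intervals, the chains are reordered by a switch gadget and a routing procedure. Our probes behave like the short intervals in the gadgets of~\cite{ABMR}: each takes the sign opposite to the majority of its neighbours. They meet all $n$ chains at once, and the weights select the two that matter, so nothing has to be routed.

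The proof needs many pairwise disjoint short intervals to fit inside one link. It therefore does not apply to unit interval graphs, and leaves the case $c=1$ open.

\begin{thebibliography}{9}

\bibitem{ABMR}
R.~Adhikary, K.~Bose, S.~Mukherjee and B.~Roy.
Complexity of maximum cut on interval graphs.
\emph{Discrete \& Computational Geometry}, 70(2):307--322, 2023. arXiv:2006.00061.

\bibitem{AA}
H.~Ahmadzadeh and M.~Alimi.
An EPTAS for Max-Cut on interval graphs.
arXiv:2611.16076, 2026.

\bibitem{BR}
A.~Barsukov and B.~Roy.
Maximum cut on interval graphs of interval count two is NP-complete.
arXiv:2203.06630, 2022.

\bibitem{DL}
I.~DeHaan and E.~Lee.
A PTAS for constraint satisfaction problems on interval graphs and bounded rank-width graphs.
arXiv:2611.16966, 2026.

\bibitem{FMOS}
C.~M.~H. de~Figueiredo, A.~A. de~Melo, F.~S. Oliveira and A.~Silva.
Maximum cut on interval graphs of interval count four is NP-complete.
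In \emph{MFCS 2021}, LIPIcs 202, pages 38:1--38:15, 2021. Full version: arXiv:2012.09804.

\bibitem{GJS76}
M.~R. Garey, D.~S. Johnson and L.~Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoretical Computer Science}, 1(3):237--267, 1976.

\bibitem{J85}
D.~S. Johnson.
The NP-completeness column: an ongoing guide.
\emph{Journal of Algorithms}, 6(3):434--451, 1985.

\end{thebibliography}

\end{document}
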